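# Exact non linear response of pinned vortices in superconductors with short coherence length.

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the levels in a vortex core are well separated, the viscosity has been predicted to vanish as $e^{-v_0/v}$ at low speed. We analyze the resulting motion of harmonically pinned vortices. At any amplitude, a periodic current produces one periodic orbit that attracts all others, so the chaos reported earlier cannot occur. For weak currents we obtain the response at every frequency, and it does not reduce to a linear one. At $1/n$ of the resonance frequency, with $n\ge3$ odd, the $n$-th harmonic is of first order in the current and the absorption has an exponentially deep dip. The main line is a semicircle with half the area given by linear theory. This factor survives a distribution of pinning constants and harmonic interactions. We also calculate how a residual viscosity removes it.

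## I. Introduction.

In a superconductor whose coherence length is a few Fermi wavelengths, the levels bound to a vortex can be separated by more than the temperature and their own width. A slowly moving core is then hard to excite, and the Bardeen-Stephen theory [1] does not apply. For this regime Guinea and Pogorelov derived the viscosity $\eta(v)=\eta_0e^{-v_0/v}$ [2].

They used this law in [3] to study a pinned vortex driven by an a. c. current. Their numerical solutions showed an asymmetric resonance, odd and even harmonics, and chaos at high frequency and strong friction. They inferred that the effective viscosity vanishes at high frequency, and derived a $1/\log t$ decay after a pulse. They left open the effects of a distribution of pinning constants, of interactions, and of other sources of dissipation.

Later microscopic work showed that Landau-Zener transitions between nearly crossing levels can keep the dissipation from being exponentially small [4]. We take the law of [2] as given, and add a residual viscosity afterwards. Pathirana and Gurevich studied the a. c. dynamics of a vortex without Magnus force and with a viscosity that decreases with speed [5]. We know of no analytic solution of the driven problem posed in [3].

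Our aim is to give that solution in the limit of weak currents, and to answer the three open questions in the same limit. Section II settles the qualitative dynamics at all amplitudes. It uses standard ideas from the theory of monotone damping [6]. The main results are in Section III: the harmonics (13), the absorption (14), the line shape (16), and the factor one half in (21) and (23). Superharmonic resonances caused by non linear damping are well known [7], but we have not seen them obtained in closed form in this limit. No numerical calculation is used.

## II. Equation of motion.

Let $z=x+iy$ and $w=\dot z=v_x+iv_y$. The model of [3] is

$$[\eta(|w|)+i\alpha]\,w+k_pz=i\alpha v_s(t), \tag{1}$$

where $\alpha$ is the Magnus coefficient, $k_p$ the pinning constant and $v_s$ the superfluid velocity. We measure velocities in units of $v_0$, times in units of $\alpha/k_p$ and viscosities in units of $\alpha$. We also allow for $N$ vortices:

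$$F(w_j)+iw_j+(Kz)_j=iu(t),\qquad F(w)=\eta(|w|)\,w,\qquad \eta(v)=\gamma e^{-1/v}. \tag{2}$$

Here $\gamma=\eta_0/\alpha$, and $u=v_s/v_0$ is continuous. Complex numbers are treated as plane vectors with scalar product $w\cdot w'$, so that $iw\cdot w=0$. The matrix $K$ is any real, symmetric, positive definite $2N\times2N$ matrix. It can describe unequal or anisotropic pins and harmonic interactions. Eq. (1) is the case $N=1$, $K=1$. The letter $c$ denotes positive constants.

Define $g(v)=v\eta(v)$ and $\Phi(v)=\int_0^v g$. Then $F$ is the gradient of the convex function $\Phi(|w|)$. Its Jacobian is symmetric, with eigenvalues $\eta$ and $g'=(1+1/v)\eta$. Both increase with $v$ and lie in $[0,\gamma]$.

The map $w\mapsto F(w)+iw$ changes the modulus to the increasing function $v\sqrt{1+\eta^2}$, and rotates by an angle that depends only on $v$. It is therefore a bijection. Its Jacobian is bounded and has determinant $1+\eta g'\ge1$, so the inverse is Lipschitz. Hence (2) has a unique solution for all times.

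We now show that *any two solutions with the same current approach each other. If $u$ has period $T$, there is exactly one $T$-periodic solution, and it attracts all others.*

For two velocities with viscosities $\eta$ and $\eta'$, expanding both sides gives

$$[F(w)-F(w')]\cdot(w-w')=\tfrac12(\eta+\eta')|w-w'|^2+\tfrac12(\eta-\eta')(|w|^2-|w'|^2). \tag{3}$$

The last term is non negative. Let $d$, $\Delta w$ and $\Delta F$ be the differences between two solutions, and let $E=\frac12\sum_jd_j\cdot(Kd)_j$. From $Kd=-\Delta F-i\Delta w$ we obtain

$$\dot E=-\sum_j\Delta F_j\cdot\Delta w_j\le-\tfrac12\sum_j(\eta_j+\eta_j')|\Delta w_j|^2,\qquad |(Kd)_j|\le(1+\gamma)|\Delta w_j|. \tag{4}$$

Some $j$ thus has $|\Delta w_j|\ge2c\sqrt E$, and one of its two speeds is at least $c\sqrt E$. This gives

$$\dot E\le-2c^2E\,\eta(c\sqrt E), \tag{5}$$

and $E\to0$ whatever the current.

Measure distances by $\sqrt E$. By (5), one period takes points at distance $\ell$ to points at distance at most $\max(1,\kappa\ell)$, with a fixed $\kappa<1$. The period map therefore sends a large ball into itself, and has a fixed point by Brouwer's theorem. By (5) again, this periodic solution is unique and attracts all others.

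There is thus no chaos, no subharmonic response and no hysteresis, and all the vortices are entrained by the current. For $N=1$, eq. (4) also gives

$$|d(t)|\le|d(0)|\exp\left[-\frac1{2(1+\gamma)^2}\int_0^t\eta(|w|)\,dt'\right],$$

where $w$ may be taken to be the periodic solution. Convergence is exponential for every non constant periodic current.

If $u(t+T/2)=-u(t)$, then $-z(t+T/2)$ is also a periodic solution. By uniqueness it equals $z(t)$, so *all even harmonics vanish*. The chaotic signals and even harmonics reported in [3] can only be transients or numerical effects.

The logarithmic transient of [3] is the slowest possible one. For $N=1$ and any current,

$$\limsup_{t\to\infty}|d(t)|\ln t\le2. \tag{6}$$

To see this, write $\Delta F=S\Delta w$, where $S$ is the mean Jacobian along the segment joining the two velocities. Since $0\le S\le\gamma$, we have $\Delta F\cdot\Delta w\ge|\Delta F|^2/\gamma$. Let $|d|<1/2$. If $|\Delta F|\ge|d|^2$, then $\dot E\le-|d|^4/\gamma$. Otherwise $|\Delta w|\ge|d|-|d|^2$, and we use (4). In both cases $\dot E\le-c|d|^2e^{-2/|d|}$, which integrates to (6).

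For $u=0$ we have $|z|^2=v^2+g^2$ and $\dot v=-g/(1+\eta g')$. Hence $|z|\simeq1/\ln t$, as found in [3], and two opposite orbits attain the bound (6).

## III. Non linear resistivity.

From now on $w$ is the periodic response. A bar denotes the average over one period and over the vortices, and $\|w\|^2=\overline{|w|^2}$. The longitudinal and Hall voltages are proportional to $v_y$ and $v_x$. The absorbed power per vortex is

$$P=\overline{|w|\,g(|w|)}=\overline{iu\cdot w}. \tag{7}$$

For $u=a\cos\omega t$ we have $\mathrm{Re}\,\rho_{xx}\propto P/a^2$.

The limit $\omega\to\infty$ of (1) is elementary. The half period symmetry gives $\max|z|\le(T/4)\max|w|$, while $|w|\le a+|z|$. Hence $z\to0$, and the speed tends uniformly to the solution of $v^2+g(v)^2=a^2\cos^2\omega t$. Thus $\mathrm{Re}\,\rho_{xx}$ tends to a positive constant, and the effective viscosity does not vanish.

The remaining results rest on one identity. Take any $T$-periodic path $\tilde z$ with velocity $\tilde w$. Let $\tilde f=iu-i\tilde w-K\tilde z$ be the friction force that would make it a solution. Subtract this relation from (2), multiply by $w-\tilde w$ and average. The Magnus and elastic terms drop out, leaving

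$$\overline{[F(w)-\tilde f]\cdot(w-\tilde w)}=0. \tag{8}$$

Suppose that $\tilde z$ solves the frictionless equations, so that $\tilde f=0$, and that its speeds never exceed $M$. Then

$$\overline{\Phi(|w|)}\le\overline{\Phi(|\tilde w|)},\qquad \overline{|F(w)|}\le2g(2M),\qquad P\le2Mg(2M). \tag{9}$$

The first inequality follows from (8) and convexity. For the other two, (8) gives $P\le M\overline{|F|}$, while $(v-2M)g(v)\ge-2Mg(2M)$ gives $P\ge2M\overline{|F|}-2Mg(2M)$.

**Away from the main resonance.** Let $u=aU(t)$, with a fixed non constant periodic waveform. Assume that the frictionless equations with current $U$ have a $T$-periodic solution. The velocities of all such solutions form a set $W_0+\mathcal N$. Here $\mathcal N$ is the finite dimensional space of velocities of the $T$-periodic free oscillations, $i\dot z+Kz=0$. Let $m>0$ be the least value of the peak speed $\max_{j,t}|W_j(t)|$ on this set.

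*As $a\to0$, $w/a$ approaches uniformly the set of frictionless solutions of least peak speed, and $a\ln P\to-1/m$.* This selection is analogous to Pólya's passage from $L^p$ to Chebyshev approximation [8].

To prove it, let $W_\star=\dot Z_\star$ be a minimizer and put $V=am$. By (9), $\overline{|F(w)|}=O(e^{-c/a})$. The difference $\zeta=z-aZ_\star$ obeys $\dot\zeta=iK\zeta+iF(w)$. Variation of constants gives $\zeta(t)=e^{iKt}\zeta(0)+O(e^{-c/a})$ over one period. Periodicity then places $\zeta(0)$ within $O(e^{-c/a})$ of the kernel of $1-e^{iKT}$. Thus, uniformly in time,

$$w-iF(w)=aW_\star+h+O(e^{-c/a}),\qquad h\in\mathcal N.$$

By (9) and Jensen's inequality, $\overline{|w|}\le V$. All norms on $\mathcal N$ are equivalent, so $h=O(a)$. Since $|w_j|\le|w_j-iF(w_j)|$, all speeds are $O(a)$, and $F(w)$ is exponentially small at every instant. Therefore

$$w=aW_\star+h+O(e^{-c/a}). \tag{10}$$

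Every sequence $a\to0$ thus has a subsequence along which $w/a$ converges uniformly to an element of $W_0+\mathcal N$. Suppose that its peak speed exceeded $m$. Then some $|w_j|$ would exceed $am'$, with $m'>m$, on a fixed interval. This would give $\overline{\Phi(|w|)}\ge c\,\Phi(am')\gg\Phi(am)$, contrary to (9). The limit is therefore a minimizer, and the formula for $\ln P$ follows from (7).

For one vortex, $\mathcal N=\{be^{it}\}$ if $T$ is a multiple of $2\pi$, and $\mathcal N=\{0\}$ otherwise. In the first case, the minimizer is fixed by requiring that the smallest circle enclosing the curve $W_\star e^{-it}$ be centered at the origin. It is unique. A constant viscosity would instead put the time average of this curve at the origin.

Now take $N=1$ and $U=\cos\omega t$, with $\omega\ne1$. One frictionless solution is

$$W_0=\frac{\omega}{\omega^2-1}\,(\omega\cos\omega t+i\sin\omega t). \tag{11}$$

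If $1/\omega$ is not an integer, $h=0$. If it is an even integer, $e^{it}$ is an even harmonic, absent from both $w$ and $W_0$. In both cases

$$w=aW_0+O(e^{-c/a}),\qquad V=\frac{a\,\omega\max(1,\omega)}{|1-\omega^2|}. \tag{12}$$

For $\omega=1/n$, with $n\ge3$ odd, we find instead

$$\frac wa\to W_\star=W_0+(-1)^{(n-1)/2}\,\frac{\sin(\pi/2n)}{n^2-1}\,e^{it},\qquad V=\frac{a\,n\cos(\pi/2n)}{n^2-1}. \tag{13}$$

To check (13), put $s=\sin(\pi/2n)$ and $\theta=\omega t-\pi/2$. Then $W_\star=-iQ/(n^2-1)$, with

$$Q=n\cos\theta+i\sin\theta-se^{in\theta},\qquad \frac{d|Q|^2}{d\theta}=2(n^2-1)\cos\theta\,(s\sin n\theta-\sin\theta).$$

The function $|Q|$ is even and has period $\pi$. On $(0,\pi/2n]$ the ratio $\sin n\theta/\sin\theta$ decreases to $1/s$. On $(\pi/2n,\pi/2)$ we have $\sin\theta>s\ge s\sin n\theta$. The maxima of $|Q|$ are therefore at $\theta=\pm\pi/2n$, modulo $\pi$.

At these points $Qe^{-in\theta}=\mp in\cos(\pi/2n)$. The two values are opposite, so adding any non zero multiple of $e^{in\theta}$ increases the modulus at one of them. This proves (13). Closely related extremal problems for trigonometric trinomials are treated in [9].

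The harmonic in (13) is linear in the current and independent of $\gamma$, although it is generated by the friction alone. Relative to the fundamental, it is $\sin(\pi/2n)$ in the Hall voltage and $\sin(\pi/2n)/n$ in the longitudinal voltage.

The absorption at any fixed $\omega\neq1$ is

$$P=\nu\gamma\sqrt{\frac{2}{\pi(1-r^2)}}\;V^{5/2}e^{-1/V}\,[1+o(1)],\qquad r=\min(\omega,1/\omega), \tag{14}$$

with $\nu=1$ in case (12) and $\nu=2$ in case (13).

Indeed, the speed $a|W_\star|$ has $2\nu$ equal maxima per period. Near each of them its square is $V^2[1-(1-r^2)(\Delta\theta)^2+\dots]$, where $\Delta\theta$ is the phase of the drive measured from the maximum. Laplace's method then gives (14) for the orbit $aW_\star$. In case (12) the exponentially small correction to this orbit does not affect the result.

In case (13) we must also control $h=be^{it}$, where $b=o(a)$. Convexity and (9) give

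$$0\ge\overline{\Phi(|w|)}-\overline{\Phi(a|W_\star|)}\ge\overline{F(aW_\star)\cdot(w-aW_\star)}.$$

In the Laplace expansion of $\overline{F(aW_\star)e^{-it}}$, the leading terms from the opposite maxima cancel. This average is therefore $O(a)\,\overline{|F(aW_\star)|}$. By (10), the right hand side above is $o(a^2)\,\overline{|F(aW_\star)|}$. Since $\Phi(v)\simeq v^2g(v)$ at small $v$, the two averages of $\Phi$ are asymptotically equal. On both orbits the averages are dominated by speeds $V[1+o(1)]$, so $P\simeq\overline\Phi/V$ on both. This completes the proof of (14).

The absorption thus has narrow dips at $\omega=1/3,1/5,\dots$. At $\omega=1/3$, the peak speed drops from $3a/8$ to $3\sqrt3\,a/16$, and $P$ is reduced by a factor of about $e^{-0.41/a}$.

**The main resonance.** We keep $N=1$ and rescale time and length so that

$$u=2\epsilon\cos t,\qquad K=1+\delta,\qquad \epsilon=\frac a2,\qquad \delta=\frac{k_p}{\alpha\omega}-1>-1.$$

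In the last expression $\omega$ is the physical frequency. Velocities are unchanged. Define $L$ by

$$g(1/L)=\epsilon,\qquad\text{that is,}\qquad Le^L=\gamma/\epsilon. \tag{15}$$

As $\epsilon\to0$, uniformly in $\delta$, the line is a semicircle:

$$P=\frac\epsilon L\left[\sqrt{(1-X^2)_+}+o(1)\right],\qquad X=\frac\delta{\epsilon L}. \tag{16}$$

To derive this, consider first the circular current $\epsilon e^{it}$. At any amplitude its exact response is $Ae^{it}$, where

$$A=-\frac{\epsilon}{\delta+i\eta(v)},\qquad v=|A|,\qquad g(v)^2+\delta^2v^2=\epsilon^2. \tag{17}$$

The last equation has a unique root $v\le1/L$. The power, $P_c=vg(v)=\epsilon\,\mathrm{Im}A$, is even in $\delta$ and decreases with $|\delta|$. As a function of $\omega$ it is skewed toward high frequencies, like the line seen in [3]. We compare $P$ with $P_c$ in two regions.

In the core, $|X|\le8$, eq. (17) gives $v\ge1/(16L)$. Otherwise $g(v)$ and $|\delta|v$ would both be at most $\epsilon/2$. Take

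$$\tilde w=Ae^{it}+Be^{-it},\qquad B=\frac{\epsilon}{2+\delta},$$

for which $\tilde f=F(Ae^{it})$. Eqs. (8) and (3) give

$$\tfrac12\eta(v-B)\,\|w-\tilde w\|^2\le\overline{[F(Ae^{it})-F(\tilde w)]\cdot(w-\tilde w)}\le B\,g'(v+B)\,\|w-\tilde w\|.$$

Since $B\ll v^2$, we have $g'(v+B)/\eta(v-B)=O(L)$. Using $\overline{iu\cdot\tilde w}=P_c$, we obtain

$$\|w-\tilde w\|=O(\epsilon L),\qquad P=P_c+O(\epsilon^2L). \tag{18}$$

In the wings, $|X|\ge8$, the frictionless solution $-(\epsilon/\delta)e^{it}+Be^{-it}$ has $M\le1/(8L)+\epsilon\le1/(6L)$ for small $\epsilon$. By (15), $g(1/3L)=O(\epsilon^3L^2)$. Eq. (9), together with the first Fourier component of (2), then gives

$$P=O(\epsilon^3L),\qquad \overline{we^{-it}}=-\frac\epsilon\delta+O(\epsilon^2L). \tag{19}$$

In this region $v\le\epsilon/|\delta|$. Hence $P_c=O(\epsilon^3L)$ as well, and its integral over $|X|\ge8$ is at most $2\epsilon\,g(1/8L)$.

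It remains to evaluate $P_c$. Put $g(v)=\epsilon\cos\phi$, $\delta v=\epsilon\sin\phi$ and $v=1/L_\phi$, with $|\phi|<\pi/2$. Then

$$\delta=\epsilon L_\phi\sin\phi,\qquad P_c=\frac{\epsilon\cos\phi}{L_\phi},\qquad L_\phi+\ln L_\phi=\ln\frac{\gamma}{\epsilon\cos\phi}.$$

The last relation implies $0\le L_\phi-L\le-\ln\cos\phi$. At fixed $\phi$, therefore, $X\to\sin\phi$ and $LP_c/\epsilon\to\cos\phi$. Monotonicity in $|\delta|$ makes the convergence uniform, which proves (16).

Using $dL_\phi/d\phi=L_\phi\tan\phi/(1+L_\phi)$, we also obtain the exact area:

$$\int_{-\infty}^{\infty}P_c\,d\delta=\pi\epsilon^2R,\qquad R=\frac12+\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\sin^2\phi}{1+L_\phi}\,d\phi=\frac12+\frac1{2L}+O(L^{-2}). \tag{20}$$

Any constant viscosity in (17) gives $R=1$.

**Distribution of pinning constants.** Let independent vortices have detunings with a Lipschitz probability density $p(\delta)$. Define the co-rotating response $\chi=\overline{we^{-it}}/\epsilon$. The averages over $p$ are

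$$\langle P\rangle=\pi\epsilon^2\left[R\,p(0)+O(\epsilon L^2)\right],\qquad \langle\chi\rangle=-\,\mathrm{P.V.}\!\int\frac{p(\delta)}{\delta}\,d\delta+i\pi R\,p(0)+O(\epsilon L^2). \tag{21}$$

To obtain these, integrate (18) over the core, whose width is $16\epsilon L$. Replacing $p$ by $p(0)$ there changes the result by less than the stated errors. The real part of $A$ is odd and drops out, and the imaginary part gives (20). The wings are given by (19), and the core contributes only $O(\epsilon L)$ to the principal value.

In linear theory, a continuum of weakly damped oscillators absorbs a power that does not depend on the damping [10]. That result is (21) with $R=1$. Here *the reactive part tends to its linear value, but the absorption tends to one half of it*, for every $\gamma$ and every $p$ with $p(0)>0$.

**Residual viscosity.** Let $\eta=\eta_1+\gamma e^{-1/v}$. Keep $L$ defined by $Le^L=\gamma/\epsilon$, and let $\epsilon\to0$ at fixed $q=\eta_1/(\epsilon L)$. Then

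$$\frac{LP}{\epsilon}\to\begin{cases}\sqrt{1-X^2},&X^2+q^2\le1,\\[1mm] \dfrac{q}{X^2+q^2},&X^2+q^2>1,\end{cases}\qquad \frac{\langle P\rangle}{\pi\epsilon^2p(0)}\to\begin{cases}\dfrac12+\dfrac{\arcsin q+q\sqrt{1-q^2}}{\pi},&q\le1,\\[1mm] 1,&q>1.\end{cases} \tag{22}$$

The uniqueness proof and eqs. (3), (8), (9) and (17) hold for this viscosity as well. On any fixed range $|X|\le X_0$ we still have $v\ge c/L$, so (18) also holds. With $\sigma=Lv\le1$, eq. (17) reads

$$\sigma^2\left[\left(q+e^{-L(1/\sigma-1)}\right)^2+X^2\right]=1.$$

Hence $\sigma\to\min\{1,(X^2+q^2)^{-1/2}\}$. Inserting this in $LP_c/\epsilon=\sigma\sqrt{1-X^2\sigma^2}$ gives the first limit.

For $|X|\ge X_0\ge8$, eq. (9) gives $P\le8\eta_1\epsilon^2/\delta^2+O(\epsilon^3L)$. These tails contribute $O(1/X_0)+o(1)$ to $\langle P\rangle/\epsilon^2$. Integrating the first limit and letting $X_0\to\infty$ gives the second.

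**Interacting vortices.** We return to $\eta_1=0$ and take any finite $N$. Consider a non degenerate normal frequency $\Omega$, and assume that $3\Omega,5\Omega,\dots$ are not normal frequencies. Rescale as before, so that $u=2\epsilon\cos t$ and the stiffness is $(1+\delta)K_0$, with $K_0=K/\Omega$ and $1+\delta=\Omega/\omega$.

Let $\psi(t)$ be the velocity field of the mode of $K_0$ with frequency 1, normalized to peak speed 1. The free oscillations at this frequency are $\psi_C=(\mathrm{Re}\,C)\psi+(\mathrm{Im}\,C)\dot\psi$, and they have peak speed $|C|$. Since $i\dot\psi=-K_0\psi$,

$$\overline{i\psi_C\cdot\psi_{C'}}=\mu\,(iC\cdot C'),\qquad \mu=\overline{\psi\cdot K_0\psi}>0.$$

Choose the phase of $\psi$ so that $\overline{iu\cdot\psi_C}=\epsilon\mu\beta\,\mathrm{Im}\,C$, with $\beta\ge0$. We assume that the current couples to the mode, $\beta>0$.

The frictionless response has a simple pole, with $C=-\epsilon\beta/\delta$. A small constant viscosity replaces $\delta$ by $\delta+i0$, and gives a line of area $\pi\mu\beta^2\epsilon^2$. For the viscosity in (2) we find instead

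$$\frac{LP}{\epsilon\mu\beta}\to\sqrt{(1-X^2)_+},\qquad X=\frac{\delta}{\beta\epsilon L},\qquad \int P\,d\delta=\frac\pi2\,\mu\beta^2\epsilon^2\,[1+o(1)]. \tag{23}$$

The integral is over a small fixed neighborhood of $\delta=0$. The factor one half is thus independent of the shape of the mode.

To prove (23), note that $vg(v)\ge\epsilon L(v^2-L^{-2})$ for all $v$, and that $P\le2\epsilon\|w\|$. Hence $L\|w\|\le3$ and $P\le6\epsilon/L$. It follows that $\overline{|F|}\le g(1/L)+LP\le7\epsilon$.

Fix $X$, and take any weak $L^2$ limit of $Lw$ as $\epsilon\to0$. When (2) is multiplied by $L$, the friction, the current and the detuning all vanish in the limit. The limit is therefore a free oscillation. It contains only odd harmonics, so it equals $\psi_C$ for some $C$.

For every $\lambda>1$,

$$\overline{(L|w|-\lambda)_+}\le \frac{LP}{g(\lambda/L)}\to0.$$

The left hand side is a continuous convex functional of $Lw$, so it vanishes on the weak limit. Thus $|C|\le1$.

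We determine $C$ with Minty's monotonicity argument [6]. Take $\tilde w=\psi_{C'}/L$ with $|C'|<1$, for which $\tilde f=iu+i\delta\tilde w$. Eqs. (8) and (3) give

$$\overline{\tilde f\cdot(w-\tilde w)}\ge\overline{F(\tilde w)\cdot(w-\tilde w)}=o(\epsilon/L),$$

because $g(|C'|/L)=o(\epsilon)$. In the limit, $(i+iXC')\cdot(C-C')\ge0$. We may replace $C'$ by $C$ in the first factor, since $i(C-C')\cdot(C-C')=0$.

As this holds for all $|C'|<1$, we must have $i+iXC=\tau C$, with $\tau\ge0$ and with $\tau=0$ if $|C|<1$. The only solution is

$$C=-X+i\sqrt{1-X^2}\quad(|X|<1),\qquad C=-1/X\quad(|X|\ge1).$$

By (7), $LP/(\epsilon\mu\beta)\to\mathrm{Im}\,C$, which is the semicircle.

Finally, the frictionless response has $M=O(\epsilon/|\delta|)$. For a large fixed $X_0$ and $|X|\ge X_0$ we have $M\le1/(6L)$, and (9) gives $P=O(\epsilon^3L)$. For $|X|\le X_0$, the bound $P\le6\epsilon/L$ allows dominated convergence. This gives the area in (23).

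## IV. Conclusions.

Harmonically pinned vortices with viscosity $\eta_0e^{-v_0/v}$ have a unique and globally attracting response to any periodic current. For a sinusoidal current this response has no even harmonics, and its dissipation stays finite at high frequency. These results correct three conclusions of [3], and confirm the entrainment anticipated there.

The response to a weak current of amplitude $v_s^0$ never becomes linear. At the resonance, $\omega_{res}=k_p/\alpha$, the vortex moves at speed $v_0/L$, where $Le^L=2\eta_0v_0/(\alpha v_s^0)$. The line is a semicircle of half width $\omega_{res}Lv_s^0/(2v_0)$. At $\omega_{res}/3$, the third harmonic of the Hall voltage tends to exactly one half of the fundamental.

Averaging over pinning constants does more than smooth the resonance. It gives an absorption quadratic in the current, as in linear theory, but with half the linear coefficient, up to a correction of order $1/L$. A residual viscosity restores the linear value when it exceeds $\alpha Lv_s^0/(2v_0)$.

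These statements concern the steady state of eq. (2), without thermal noise, and the limit of weak current is taken at fixed $N$. Away from the main resonance that state is reached only after exponentially long times. Harmonic pinning is essential to eq. (4), and our proof does not exclude bistability or chaos in anharmonic wells.

The halving of the absorption does not require resolving individual lines. In microwave and terahertz experiments like those of [11], it would appear as a fall of $\mathrm{Re}\,\rho_{xx}$ toward one half of its low power value, following eq. (22), as the current is increased.
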